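\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\tC}{\widetilde{\mathsf{C}}}
\newcommand{\tQ}{\widetilde{\mathsf{Q}}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rW}{\mathrm{W}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
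\newcommand{\eff}{\mathrm{eff}}
\newcommand{\diff}{\mathrm{diff}}
\newcommand{\react}{\mathrm{react}}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{A short proof of EDP-convergence for a linear reaction-diffusion system with fast reversible reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Abstract:}
We give a short proof of Stephan's theorem on the fast-reaction limit of two diffusion equations coupled by a linear reaction: their Wasserstein--cosh gradient structure EDP-converges with tilting. The new observation is that every curve is its own recovery sequence, however rough it is and wherever it vanishes. Only the fluxes are approximated, and the Fisher information of the curve controls the reaction flux that this approximation creates. The liminf-estimate follows from the Riesz representation theorem and needs no strong compactness.

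\section{Introduction}

Let two species $X_1$ and $X_2$ diffuse in a bounded domain $\Omega\subset\R^d$ and be converted into each other by a fast linear reaction. Their concentrations obey
\begin{equation}\label{eq:RDS}
\begin{aligned}
\dot c_1&=\delta_1\Delta c_1-\tfrac1\eps\Big(\sqrt{\tfrac\alpha\beta}\,c_1-\sqrt{\tfrac\beta\alpha}\,c_2\Big),\\
\dot c_2&=\delta_2\Delta c_2+\tfrac1\eps\Big(\sqrt{\tfrac\alpha\beta}\,c_1-\sqrt{\tfrac\beta\alpha}\,c_2\Big),
\end{aligned}
\end{equation}
with no-flux boundary conditions and constants $\delta_1,\delta_2,\alpha,\beta>0$. Bothe and Hilhorst \cite{BoH03} showed that, as $\eps\to0$, solutions approach the slow manifold $\alpha c_1=\beta c_2$, on which $\hat c=c_1+c_2$ solves a heat equation with coefficient $(\beta\delta_1+\alpha\delta_2)/(\alpha+\beta)$.

System \eqref{eq:RDS} is generated by a gradient system $(Q,\cE,\cR_\eps^*)$. Here $\cE$ is the free energy, and $\cR_\eps^*$ is the sum of a Wasserstein part $\cR^*_\diff$ for diffusion \cite{JKO98} and a cosh-type part for the reaction \cite{MPR14}. Limits of such structures are described by EDP-convergence \cite{LMPR17,DFM19,MMP21}, which was established for fast-slow reaction systems without diffusion in \cite{MiS20,MPS21}. For \eqref{eq:RDS}, Stephan proved the following result. (Statement numbers from \cite{Ste21} refer to the arXiv version.)

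\begin{thm}[{\cite[Thms.~4.2 and 4.3]{Ste21}}]\label{thm:intro}
As $\eps\to0$, the gradient systems $(Q,\cE,\cR_\eps^*)$ EDP-converge with tilting to $(Q,\cE,\cR_\eff^*)$, where $\cR_\eff^*=\cR_\diff^*+\chi_{\{\xi_1=\xi_2\}}$.
\end{thm}

The purpose of this paper is to give a simpler proof. The content of the theorem is the $\Gamma$-convergence of the dissipation functionals $\fD^V_\eps$ for every potential $V\in\rC^1(\Ob,\R^2)$, and its harder half is the recovery sequence. In the limit, the total flux $\hat J$ is split between the two species in an optimal way. For $\eps>0$ this splitting requires a reaction flux containing $(\delta_1-\delta_2)\Div\hat J$, which in general is only a distribution. The proof in \cite{Ste21}, the only one we know of, therefore modifies the curve. It shifts the density away from zero, mollifies in time, gains integrability of density and flux by Sobolev embedding and interpolation, and couples the shift and the mollification to $\eps$. Regularization of the curve also underlies the recovery sequences for other limits in the recent works \cite{FrM26,HMS26}.

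We keep the curve and give up exact optimality of the fluxes. On the slow manifold we have $c_j=\theta_j\hat c$ with given functions $\theta_j(x)$, and we use
\[
J_1=\theta_1\hat J+\hat c\,\psi,\qquad J_2=\theta_2\hat J-\hat c\,\psi,\qquad \psi\in\rC_c^\infty .
\]
The corresponding reaction flux is $\hat J\cdot\nabla\theta_1+\Div(\hat c\,\psi)$, in which $\Div\hat J$ does not occur. It is square integrable with weight $1/\hat c$ because the Fisher information is finite, so its cost is $O(\eps)$. Since test fields $\psi$ are dense in $\rL^2(\hat c)$, the diffusion cost comes arbitrarily close to the optimal one. None of the regularization steps above is needed, and we obtain the additional statement that $\fD^V_\eps\to\fD^V_0$ \emph{pointwise}. For the liminf-estimate we bound $\fD_\eps^V$ from below by an $\eps$-independent supremum of linear functionals. This replaces the compactness arguments for densities and fluxes in \cite{Ste21}.

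Several ingredients are due to others. Constant recovery sequences appear in \cite[Sect.~5.3.1]{Ste21} for sufficiently regular, strictly positive curves, and it is noted there that $\Div\hat J$ drops out if $\delta_1=\delta_2$. The estimate \eqref{eq:slow} and the test functions in Lemma~\ref{lem:split} occur in Lemma~5.10 and Proposition~5.11 of that paper. The dual description of quadratic actions is classical, see \cite{DaG87} and the proof of \cite[Thm.~8.3.1]{AGS05}. The fields $\hat c\,\psi$ are those used to show that a weighted Dirichlet form is closable when the weight has a square integrable logarithmic derivative, cf.\ \cite{AHS77}. Our contribution is to use them for the recovery sequence.

Sections \ref{sec:GS}--\ref{sec:result} fix the setting and state the result. Section~\ref{sec:proof} contains the whole proof and uses no result of \cite{Ste21}. Section~\ref{sec:remarks} adds two complements, including the strong compactness obtained there.

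\section{Gradient structures}\label{sec:GS}

A \emph{gradient system} $(Q,\cE,\cR^*)$ consists of a state space $Q$, an energy $\cE$, and a dual dissipation potential $\cR^*(\mu,\xi)$ that is convex in $\xi$. With $\cR(\mu,\cdot)$ denoting the Legendre transform of $\cR^*(\mu,\cdot)$, its \emph{dissipation functional} is
\begin{equation}\label{eq:DeGiorgi}
\fD(\mu)=\int_0^T\cR(\mu,\dot\mu)+\cR^*(\mu,-\D\cE(\mu))\dd t .
\end{equation}
The two summands are called the velocity part and the slope part. The energy-dissipation principle characterizes solutions of $\dot\mu\in\partial_\xi\cR^*(\mu,-\D\cE(\mu))$ by the balance $\cE(\mu(T))+\fD(\mu)=\cE(\mu(0))$. We say that a family of curves has \emph{bounded energies} if $\sup_\eps\esssup_t\cE_\eps(\mu^\eps(t))<\infty$.

\begin{defn}[cf.\ \cite{MMP21,Ste21}]\label{def:EDP}
Let $\fD_\eps$ and $\fD_0$ be the dissipation functionals of $(Q,\cE_\eps,\cR_\eps^*)$ and $(Q,\cE_0,\cR_\eff^*)$. The former systems \emph{EDP-converge} to the latter if $\cE_\eps$ $\Gamma$-converges to $\cE_0$ and:
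\begin{enumerate}
\item[(i)] $\liminf_{\eps\to0}\fD_\eps(\mu^\eps)\ge\fD_0(\mu)$ whenever $\mu^\eps\to\mu$ with bounded energies;
\item[(ii)] every curve $\mu$ of bounded energy is the limit of a family $\mu^\eps$ with bounded energies and $\limsup_{\eps\to0}\fD_\eps(\mu^\eps)\le\fD_0(\mu)$.
\end{enumerate}
They EDP-converge \emph{with tilting} if this remains true, with the same $\cR_\eff^*$, after any admissible linear functional is added to all the energies.
\end{defn}

We will prove (i) for weak convergence and (ii) for strong convergence. As in \cite{Ste21}, the admissible tilts are given by $\rC^1$ potentials.

\section{Gradient system of the reaction-diffusion system}\label{sec:RDS}

\subsection{The gradient structure and its tilts}

Let $\Omega$ be a bounded Lipschitz domain with $|\Omega|=1$. The state space $Q=\mathrm{Prob}(\Ob\times\{1,2\})$ carries the $1$-Wasserstein distance $\cW_1$. With $w=(\beta,\alpha)/(\alpha+\beta)$ and $E_B(r)=r\log r-r+1$, the energy is
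\[
\cE(\mu)=\sum_{j=1}^2\int_\Omega w_jE_B(c_j/w_j)\dd x\quad\text{if }\mu=c\dd x,
\]
and $\cE(\mu)=\infty$ otherwise. The dual dissipation potential is
\begin{align*}
\cR_\eps^*(\mu,\xi)&=\cR_\diff^*(\mu,\xi)+\frac1\eps\int_\Omega\sC^*(\xi_1-\xi_2)\dd\sqrt{\mu_1\mu_2},\\
\cR_\diff^*(\mu,\xi)&=\frac12\sum_{j=1}^2\int_{\Ob}\delta_j|\nabla\xi_j|^2\dd\mu_j,\qquad \sC^*(z)=4\big(\cosh(z/2)-1\big).
\end{align*}
A potential $V\in\rC^1(\Ob,\R^2)$ gives the tilted energy $\cE^V(\mu)=\cE(\mu)+\sum_j\int V_j\dd\mu_j$. Its minimizer has the density $w_j^V=w_j\e^{-V_j}/Z$, where $Z$ normalizes the mass. We fix $V$ and write
\[
\rho_j=\frac{c_j}{w_j^V},\qquad \hat c=c_1+c_2,\qquad \theta_j=\frac{w_j^V}{w_1^V+w_2^V}.
\]
The functions $w_j^V$ and $\theta_j$ lie in $\rC^1(\Ob)$ and are bounded away from zero, and $\theta_1+\theta_2=1$. The \emph{slow manifold} is given by $\rho_1=\rho_2$, or equivalently by $c_j=\theta_j\hat c$.

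\subsection{The dissipation functional}\label{sub:D}

We recall from \cite[Sects.~3.3 and 4.1]{Ste21} the precise meaning of \eqref{eq:DeGiorgi} for $(Q,\cE^V,\cR_\eps^*)$. Put $\Omega_T={]0,T[}\times\Omega$, and let $\iint$ denote the Lebesgue integral over $\Omega_T$. For a weight $0\le m\in\rL^1(\Omega_T)$, we write $\rL^2(m)$ for the space of scalar or vector fields $f$ with $\iint m|f|^2<\infty$.

Let $\Phi$ be the set of restrictions to $\Omega_T$ of functions in $\rC^1_c({]0,T[}\times\R^d)$. For integrable fluxes $J=(J_1,J_2)$ and $b=(b_1,b_2)$, we write $(c,J,b)\in\mathrm{(gCE)}$ if $b_1+b_2=0$ and
\[
\iint c_j\dot\phi+J_j\cdot\nabla\phi+b_j\phi=0\qquad\text{for all }\phi\in\Phi,\ j=1,2 .
\]
This is the weak form of $\dot c_j+\Div J_j=b_j$ with no-flux boundary conditions. All continuity equations below are understood in this way.

Let $\sC$ be the Legendre transform of $\sC^*$. For $a>0$ set $\tQ(a,J)=|J|^2/(2a)$ and $\tC(a,s)=a\,\sC(s/a)$. For $a=0$, both functions are $0$ if the second argument vanishes and $\infty$ otherwise. Since $\sC^*(z)\ge z^2/2$ and $\sC^*(0)=0$, we have
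\begin{equation}\label{eq:Cquad}
0\le\tC(a,s)\le\frac{s^2}{2a}\qquad\text{for }a>0 .
\end{equation}
The velocity part is
\[
\cV_\eps(c)=\inf_{(c,J,b)\in\mathrm{(gCE)}}\iint\sum_{j=1}^2\tQ(\delta_jc_j,J_j)+\tC\Big(\frac{\sqrt{c_1c_2}}{\eps},b_2\Big).
\]
Allowing measures as fluxes changes nothing, because singular parts have infinite cost. The slope part is $\cS_\diff+\frac1\eps\cS_\react$ with
\[
\cS_\diff(c)=\frac12\sum_{j=1}^2\iint\delta_jw_j^V\frac{|\nabla\rho_j|^2}{\rho_j},\qquad
\cS_\react(c)=2\iint\sqrt{w_1^Vw_2^V}\,\big(\sqrt{\rho_1}-\sqrt{\rho_2}\big)^2 .
\]
Since $w_j^V\nabla\rho_j=\nabla c_j+c_j\nabla V_j$, the Fisher information $\cS_\diff(c)$ is finite exactly if
\begin{equation}\label{eq:g}
\nabla c_j+c_j\nabla V_j=c_jg_j\quad\text{in distributions, with }g_j\in\rL^2(c_j),\ j=1,2,
\end{equation}
and then $\cS_\diff(c)=\frac12\sum_j\delta_j\iint c_j|g_j|^2$.

\section{EDP-convergence result}\label{sec:result}

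Let $\rL^\infty_w([0,T],Q)$ be the set of weakly measurable curves in $Q$, identified if they agree for a.e.\ $t$. We write $\mu^\eps\rightharpoonup\mu$ if $\int_0^T\!\int\phi\dd\mu_j^\eps\dd t\to\int_0^T\!\int\phi\dd\mu_j\dd t$ for all $\phi\in\rC^\infty([0,T]\times\Ob)$ and $j=1,2$. We write $\mu\in\AC$ if $\mu$ has a representative that is absolutely continuous with respect to $\cW_1$.

\subsection{Main theorem}

Let $\chi_A$ be $0$ on $A$ and $\infty$ elsewhere. The effective potentials are
\begin{align}
\cR_\eff^*(\mu,\xi)&=\cR_\diff^*(\mu,\xi)+\chi_{\{\xi_1=\xi_2\}}(\xi),\nonumber\\
\cR_\eff(\mu,\dot\mu)&=\inf\Big\{\sum_{j=1}^2\int_\Omega\tQ(\delta_jc_j,J_j)\dd x\ :\ \dot\mu_j+\Div J_j=\lambda_j,\ \lambda_1+\lambda_2=0\Big\}.\label{eq:Reff}
\end{align}
The multipliers $\lambda_j$ are free, so only the sum of the two equations is a constraint. The effective velocity part is thus
\[
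\cV_0(c)=\inf\Big\{\iint\sum_{j=1}^2\tQ(\delta_jc_j,J_j)\ :\ \dot{\hat c}+\Div(J_1+J_2)=0\Big\}.
\]
As in \cite{Ste21}, the infima in $\cV_\eps$ and $\cV_0$ run over space-time fluxes. Lemma~\ref{lem:time} shows that one may equally well integrate the Legendre transforms in time. For $\xi=-\D\cE^V(\mu)$, the constraint $\xi_1=\xi_2$ reads $\rho_1=\rho_2$. Hence the dissipation functionals of $(Q,\cE^V,\cR_\eps^*)$ and $(Q,\cE^V,\cR_\eff^*)$ are
\begin{align*}
\fD_\eps^V(\mu)&=\cV_\eps(c)+\cS_\diff(c)+\tfrac1\eps\cS_\react(c),\\
\fD_0^V(\mu)&=\cV_0(c)+\cS_\diff(c)+\chi_{\{\rho_1=\rho_2\text{ a.e.}\}}(c)
\end{align*}
if $\mu\in\AC$ and $\mu(t)=c(t)\dd x$ for a.e.\ $t$. Both are $\infty$ for all other curves.

\begin{thm}\label{thm:Gamma}
Let $V\in\rC^1(\Ob,\R^2)$ and $\mu\in\rL^\infty_w([0,T],Q)$.
\begin{enumerate}
\item[(a)] If $\mu^\eps\rightharpoonup\mu$ with bounded energies, then $\liminf_{\eps\to0}\fD_\eps^V(\mu^\eps)\ge\fD_0^V(\mu)$.
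\item[(b)] We have $\lim_{\eps\to0}\fD_\eps^V(\mu)=\fD_0^V(\mu)$.
\end{enumerate}
In particular, $\fD_\eps^V$ $\Gamma$-converges to $\fD_0^V$, conditioned to bounded energies, both in the weak topology and in the strong $\rL^1$ topology.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
The energy $\cE^V$ is lower semicontinuous and independent of $\eps$, so it is its own $\Gamma$-limit. It differs from $\cE$ by a bounded function, so both give the same notion of bounded energies. Part (a) gives (i) in Definition~\ref{def:EDP}, and part (b) gives (ii) with $\mu^\eps=\mu$. Finally, $\cR_\eff^*$ does not depend on $V$.
\end{proof}

\subsection{Effective gradient flow equation}

For orientation we recall the limit equation from \cite[Sect.~4.2]{Ste21}; it is not used below. It reads $\dot c_j=\Div(\delta_j\nabla c_j+\delta_jc_j\nabla V_j)+\lambda_j$ with $\lambda_1+\lambda_2=0$ and $c_j=\theta_j\hat c$. Summing over $j$ gives
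\[
\dot{\hat c}=\Div\big(\hat\delta\,(\nabla\hat c+\hat c\,\nabla\hat V)\big),\qquad
\hat\delta=\delta_1\theta_1+\delta_2\theta_2,\qquad
\hat V=-\log\big(w_1\e^{-V_1}+w_2\e^{-V_2}\big).
\]
For $V=0$ this is the heat equation of \cite{BoH03}.

\section{Proof of $\Gamma$-convergence}\label{sec:proof}

Adding the two equations in (gCE) and dropping the reaction cost shows that
\begin{equation}\label{eq:lower}
\cV_0\le\cV_\eps,\qquad\text{hence}\qquad \fD_\eps^V\ge\cV_0+\cS_\diff+\tfrac1\eps\cS_\react .
\end{equation}
Both $\cV_0$ and $\cS_\diff$ are covered by the following form of the Riesz theorem.

\begin{lem}\label{lem:Riesz}
Let $H$ be a Hilbert space, $Y$ a vector space, and let $B:Y\to H$ and $\ell:Y\to\R$ be linear. Then, with $\inf\emptyset=\infty$,
\[
\inf\big\{\tfrac12\|h\|^2:\ (h,By)=\ell(y)\text{ for all }y\in Y\big\}=\sup_{y\in Y}\big\{\ell(y)-\tfrac12\|By\|^2\big\},
\]
and the infimum is attained if it is finite.
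\end{lem}

\begin{proof}
Young's inequality gives ``$\ge$''. If the supremum $S$ is finite, replacing $y$ by its real multiples yields $|\ell(y)|\le\sqrt{2S}\,\|By\|$. So $By\mapsto\ell(y)$ is a well-defined bounded functional on $B(Y)$, and it is represented by some $h\in H$ with $\|h\|^2\le2S$.
\end{proof}

\begin{lem}\label{lem:dual}
For all nonnegative $c\in\rL^1(\Omega_T,\R^2)$ we have
\begin{align}
\cV_0(c)&=\sup_{\phi\in\Phi}\iint-\hat c\,\dot\phi-\tfrac12(\delta_1c_1+\delta_2c_2)|\nabla\phi|^2,\label{eq:dualV}\\
\cS_\diff(c)&=\sum_{j=1}^2\delta_j\sup_{\psi\in\rC_c^\infty(\Omega_T,\R^d)}\iint c_j\big(\psi\cdot\nabla V_j-\Div\psi-\tfrac12|\psi|^2\big).\label{eq:dualS}
\end{align}
In particular, $\cV_0$ and $\cS_\diff$ are weakly lower semicontinuous in $\rL^1$. If $\cV_0(c)<\infty$, it is attained by fluxes $J_j=c_jv_j$ with $v_j\in\rL^2(c_j)$.
\end{lem}

\begin{proof}
The fluxes of finite cost are those of the form $J_j=c_jv_j$ with $v_j\in\rL^2(c_j)$; they are integrable by the Cauchy--Schwarz inequality. For \eqref{eq:dualV}, apply Lemma~\ref{lem:Riesz} with $Y=\Phi$, $H=\rL^2(c_1)\times\rL^2(c_2)$ and
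\[
\|v\|^2=\sum_j\iint\frac{c_j|v_j|^2}{\delta_j},\qquad B\phi=(\delta_1\nabla\phi,\delta_2\nabla\phi),\qquad \ell(\phi)=-\iint\hat c\,\dot\phi .
\]
The constraint $(v,B\phi)=\ell(\phi)$ is then the continuity equation for $\hat c$. For \eqref{eq:dualS}, take $Y=\rC_c^\infty(\Omega_T,\R^d)$, $H=\rL^2(c_j)$, $B\psi=\psi$ and $\ell(\psi)=\iint c_j(\psi\cdot\nabla V_j-\Div\psi)$, so that the constraint is \eqref{eq:g}. The integrals in \eqref{eq:dualV} and \eqref{eq:dualS} are linear in $c$ with bounded coefficients, which gives the lower semicontinuity.
\end{proof}

The same argument at a fixed time shows that \eqref{eq:Reff} is the Legendre transform of $\cR_\eff^*$.

\subsection{Compactness}

Weak compactness of the densities will be enough.

\begin{lem}\label{lem:weak}
Let $\eps\to0$ along a sequence, and let $\mu^\eps$ have bounded energies and satisfy $\fD_\eps^V(\mu^\eps)\le M$. Then a subsequence of the densities $c^\eps$ converges weakly in $\rL^1(\Omega_T,\R^2)$, and its limit lies on the slow manifold.
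\end{lem}

\begin{proof}
Since $E_B$ is superlinear, the $c^\eps$ are uniformly integrable, and the Dunford--Pettis theorem gives the subsequence. As the total mass is fixed, there is a constant $k=k(w^V,T)$ with
\begin{equation}\label{eq:slow}
\|\rho_1^\eps-\rho_2^\eps\|_{\rL^1}\le\big\|\sqrt{\rho_1^\eps}+\sqrt{\rho_2^\eps}\big\|_{\rL^2}\big\|\sqrt{\rho_1^\eps}-\sqrt{\rho_2^\eps}\big\|_{\rL^2}\le k\sqrt{\cS_\react(c^\eps)}\le k\sqrt{M\eps}.
\end{equation}
Hence the limit satisfies $\rho_1=\rho_2$.
\end{proof}

On the slow manifold, the total flux can be split in proportion to the concentrations. This gives the time regularity of limit curves and is also the starting point for the recovery sequence.

\begin{lem}\label{lem:split}
Let $\mu=c\dd x$ with $c_j=\theta_j\hat c$, and let $\dot{\hat c}+\Div\hat J=0$ with $\hat J\in\rL^1(\Omega_T,\R^d)$. Then the fluxes $J_j=\theta_j\hat J$ and $b_j=\hat J\cdot\nabla\theta_j$ satisfy $(c,J,b)\in\mathrm{(gCE)}$, and $\mu\in\AC$.
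\end{lem}

\begin{proof}
For the first claim, test the equation for $\hat c$ with $\theta_j\phi\in\Phi$ and note that $\nabla\theta_1+\nabla\theta_2=0$. Next, let $\xi\in\rC^1(\Ob,\R^2)$ be $1$-Lipschitz as a function on $\Ob\times\{1,2\}$. By (gCE), the function $t\mapsto\langle\xi,\mu(t)\rangle$ has the weak derivative
\begin{equation}\label{eq:deriv}
\int_\Omega J_1\cdot\nabla\xi_1+J_2\cdot\nabla\xi_2+b_2(\xi_2-\xi_1)\dd x .
\end{equation}
Its modulus is at most $m(t)=\int_\Omega|J_1|+|J_2|+|b_2|\dd x$, and $m\in\rL^1(0,T)$. By Kantorovich--Rubinstein duality, countably many such $\xi$ suffice to compute $\cW_1$. So $\cW_1(\mu(s),\mu(t))\le\int_s^tm$ for all $s<t$ outside a null set. Since $Q$ is complete, $\mu\in\AC$.
\end{proof}

\subsection{Liminf-estimate}

\begin{proof}[Proof of Theorem \ref{thm:Gamma}(a)]
We may assume that the liminf is finite and pass to a sequence that realizes it. By Lemma~\ref{lem:weak}, we may further assume that $c^\eps\rightharpoonup c$ in $\rL^1$, where $c$ lies on the slow manifold. Then $\mu=c\dd x$, and \eqref{eq:lower} and Lemma~\ref{lem:dual} give
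\[
\liminf_{\eps\to0}\fD_\eps^V(\mu^\eps)\ge\liminf_{\eps\to0}\big(\cV_0(c^\eps)+\cS_\diff(c^\eps)\big)\ge\cV_0(c)+\cS_\diff(c).
\]
In particular $\cV_0(c)<\infty$, so $\mu\in\AC$ by Lemma~\ref{lem:split}. The right-hand side therefore equals $\fD_0^V(\mu)$.
\end{proof}

\subsection{Construction of the recovery sequence}

\begin{proof}[Proof of Theorem \ref{thm:Gamma}(b)]
If $\mu\notin\AC$ or $\mu$ has no density, all functionals are infinite. Otherwise, the lower bound for $\fD_\eps^V(\mu)$ in \eqref{eq:lower} tends to $\fD_0^V(\mu)$. So we may assume $\fD_0^V(\mu)<\infty$. Then $\cS_\react(c)=0$, and it remains to show
\begin{equation}\label{eq:goal}
\limsup_{\eps\to0}\cV_\eps(c)\le\cV_0(c).
\end{equation}

\emph{Step 1: Two square integrable fields.} Since $c_j=\theta_j\hat c$, the spaces $\rL^2(c_j)$ and $\rL^2(\hat c)$ coincide. Let $J_j=c_jv_j$ be optimal for $\cV_0(c)$, and let $g_j$ be as in \eqref{eq:g}. The fields
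\[
u=\theta_1v_1+\theta_2v_2,\qquad g=\theta_1(g_1-\nabla V_1)+\theta_2(g_2-\nabla V_2)
\]
belong to $\rL^2(\hat c)$ and satisfy
\[
\dot{\hat c}+\Div(\hat c\,u)=0,\qquad\nabla\hat c=\hat c\,g .
\]

\emph{Step 2: A family of admissible fluxes.} For $\psi\in\rC_c^\infty(\Omega_T,\R^d)$ define
\[
J_1^\psi=\hat c\,(\theta_1u+\psi),\qquad J_2^\psi=\hat c\,(\theta_2u-\psi),\qquad b_1^\psi=-b_2^\psi=\hat c\,r_\psi,
\]
where
\[
r_\psi=u\cdot\nabla\theta_1+\Div\psi+g\cdot\psi\ \in\ \rL^2(\hat c).
\]
For $\psi=0$ these are the fluxes of Lemma~\ref{lem:split} with $\hat J=\hat c\,u$. Testing $\nabla\hat c=\hat c\,g$ with the compactly supported field $\phi\psi$ gives
\[
\iint\hat c\,\psi\cdot\nabla\phi+\hat c\,(\Div\psi+g\cdot\psi)\,\phi=0\qquad\text{for all }\phi\in\Phi .
\]
Hence the terms containing $\psi$ cancel in (gCE), and $(c,J^\psi,b^\psi)\in\mathrm{(gCE)}$.

\emph{Step 3: Their cost.} All these fluxes vanish where $\hat c=0$. Using \eqref{eq:Cquad} and $\sqrt{c_1c_2}=\sqrt{\theta_1\theta_2}\,\hat c$, we obtain
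\[
\cV_\eps(c)\le F(\psi)+\frac\eps2\iint\frac{\hat c\,r_\psi^2}{\sqrt{\theta_1\theta_2}},\qquad
F(\psi)=\frac12\iint\hat c\,\Big(\frac{|\theta_1u+\psi|^2}{\delta_1\theta_1}+\frac{|\theta_2u-\psi|^2}{\delta_2\theta_2}\Big).
\]
The integral multiplying $\eps$ is finite, so
\[
\limsup_{\eps\to0}\cV_\eps(c)\le F(\psi).
\]
The functional $F$ is continuous on $\rL^2(\hat c)$. Moreover, $\rC_c^\infty(\Omega_T,\R^d)$ is dense in this space, because $\hat c\dd x\dd t$ is a finite Borel measure on the open set $\Omega_T$. The last inequality therefore holds for every $\psi\in\rL^2(\hat c)$. Choose $\psi=\theta_1(v_1-u)$. Then $\theta_1u+\psi=\theta_1v_1$ and $\theta_2u-\psi=\theta_2v_2$, whence
\[
F(\psi)=\frac12\sum_{j=1}^2\iint\frac{c_j|v_j|^2}{\delta_j}=\cV_0(c).
\]
This proves \eqref{eq:goal}.
\end{proof}

\section{Remarks on strong compactness and on the velocity part}\label{sec:remarks}

\subsection{Strong compactness}

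In \cite[Sect.~5.1]{Ste21} it is also shown that the densities converge strongly. We did not need this, but it follows quickly by the strategy used there. We use the Aubin--Lions--Simon lemma \cite[Cor.~4]{Sim87}: if $X\subset Y\subset Z$ are continuously embedded Banach spaces and the first embedding is compact, then a bounded family in $\rL^1(0,T;X)$ whose time derivatives are bounded in $\rL^1(0,T;Z)$ is relatively compact in $\rL^1(0,T;Y)$.

\begin{prop}
If $\fD_\eps^V(\mu^\eps)\le M$ along a sequence $\eps\to0$, then a subsequence of the densities $c^\eps$ converges strongly in $\rL^1(\Omega_T,\R^2)$ to a limit on the slow manifold. Consequently, Theorem~\ref{thm:Gamma}(a) holds without the bound on the energies.
\end{prop}

\begin{proof}
Let $c_j^\eps v_j^\eps$ be optimal for $\cV_0(c^\eps)$, and let $g_j^\eps$ be as in \eqref{eq:g}. By \eqref{eq:lower} and the Cauchy--Schwarz inequality, $c_j^\eps v_j^\eps$ and $c_j^\eps g_j^\eps$ are bounded in $\rL^1(\Omega_T)$. So $\hat c^\eps$ is bounded in $\rL^1(0,T;\rW^{1,1}(\Omega))$, and its time derivative is bounded in $\rL^1(0,T;\rC^1(\Ob)^*)$. The lemma with $Y=\rL^1(\Omega)$ yields a strongly convergent subsequence of $\hat c^\eps$. Furthermore,
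\[
c_1^\eps-\theta_1\hat c^\eps=-(c_2^\eps-\theta_2\hat c^\eps)=\theta_2w_1^V(\rho_1^\eps-\rho_2^\eps)\to0\quad\text{in }\rL^1(\Omega_T)
\]
by \eqref{eq:slow}, which does not use the energy. This proves the first claim. It can replace Lemma~\ref{lem:weak}, the only place where the energy bound entered.
\end{proof}

\subsection{The velocity part as a time integral}

Let $\mu=c\dd x\in\AC$. Since $\rC^1(\Ob,\R^2)$ is separable, the weak$^*$ derivative $\dot\mu(t)$ exists in its dual for a.e.\ $t$, and it has integrable norm. Taking the Legendre transforms over $\xi\in\rC^1(\Ob,\R^2)$, we put
\[
I_\eps=\int_0^T\cR_\eps(\mu,\dot\mu)\dd t,\qquad I_0=\int_0^T\cR_\eff(\mu,\dot\mu)\dd t .
\]
The integrands are measurable, as the suprema can be restricted to countable sets.

\begin{lem}\label{lem:time}
We have $\cV_0(c)=I_0\le I_\eps\le\cV_\eps(c)$. Hence Theorem~\ref{thm:Gamma} also holds with $I_\eps$ and $I_0$ as velocity parts.
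\end{lem}

\begin{proof}
Let $(c,J,b)\in\mathrm{(gCE)}$. For a.e.\ $t$, the pairing $\langle\xi,\dot\mu(t)\rangle$ equals \eqref{eq:deriv} for all $\xi$. By the Fenchel--Young inequality, $\cR_\eps(\mu(t),\dot\mu(t))$ is at most the cost of $(J,b)$ at time $t$, so $I_\eps\le\cV_\eps(c)$. The same argument with $\xi_1=\xi_2$ and the equation for $\hat c$ gives $I_0\le\cV_0(c)$. Conversely, insert $\xi=(\phi(t),\phi(t))$ with $\phi\in\Phi$ into the Legendre transform and integrate by parts in time. By \eqref{eq:dualV}, this gives $I_0\ge\cV_0(c)$. Finally, $I_0\le I_\eps$ because $\cR_\eps^*\le\cR_\eff^*$.

The last claim follows since the proof of part (a) uses only the lower bound $\cV_0$ for the velocity part, and that of part (b) uses in addition only the upper bound $\cV_\eps$.
\end{proof}

\end{document}
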